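# Global bifurcation from the vortex polygon by the Brouwer degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Azpeitia and Ize proved that a jump in a Morse index forces a global branch of symmetric periodic solutions to bifurcate from a centred regular polygon of vortices or nearly parallel filaments. Their proof rests on the orthogonal equivariant degree for the group $\mathbb Z_n\times S^1\times S^1$. We give a short, self-contained proof using the ordinary Brouwer degree. It yields the full integer sum formula, allows arbitrary resonances, and removes a nondegeneracy hypothesis.

## 1. The theorem

### Setting

Let $n\ge2$ and $\zeta=2\pi/n$. The circulations are $\kappa_0=\mu$ and $\kappa_1=\dots=\kappa_n=1$. If $\mu=0$, the index $0$ is deleted throughout, as in [1]. Identify the plane with $\mathbb C$ and put

$$
\omega=\mu+\frac{n-1}2,\qquad
V(x)=\frac\omega2\sum_j\kappa_j|x_j|^2-\sum_{j<j'}\kappa_j\kappa_{j'}\log|x_j-x_{j'}|.
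$$

The polygon $a$ has $a_0=0$ and $a_j=e^{ij\zeta}$ for $1\le j\le n$. In the rotating frame, solutions of period $2\pi/\nu$ correspond to $2\pi$-periodic solutions of

$$
L_\nu x+\nabla V(x)=0,\qquad (L_\nu x)_j=\psi(-i\nu\kappa_j\partial_t)\,x_j. \tag{1}
$$

Here $\psi(s)=s$ for vortices, and $\psi(s)=s^2+2\gamma s$ for travelling waves on filaments. The speed $2\gamma$ is any real number, normalized to match the matrices in [1, §6].

Fix $k\in\{1,\dots,n\}$. Let $X$ be the space of continuous $2\pi$-periodic loops, with the sup norm, that have the symmetry $\tilde{\mathbb Z}_n(k)$:

$$
x_{j+1}(t)=e^{i\zeta}x_j(t+k\zeta)\quad(1\le j\le n,\ x_{n+1}=x_1),\qquad
x_0(t)=e^{i\zeta}x_0(t+k\zeta). \tag{2}
$$

Let $\Omega\subset X$ be the open set of collision-free loops. Both $L_\nu$ and $\nabla V$ preserve (2). We use the inner product $\langle x,y\rangle=\frac1{2\pi}\int_0^{2\pi}\operatorname{Re}(x\cdot\bar y)\,dt$. By bootstrapping in (1), solutions are smooth, and all Sobolev norms $H^s$ with $s\ge1$ give the same topology on the solution set as the sup norm.

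The constant loops in $X$ form $E_0=\mathbb Ca$. For $l\ge1$, let $E_l$ consist of the loops in $X$ of the form $ue^{ilt}+\bar we^{-ilt}$. We give $E_l$ the complex structure of $(u,w)$, so that the time shift by $\varphi$ acts on it as $e^{il\varphi}$. The linearization $L_\nu+V''(a)$ is symmetric and commutes with time shifts. It therefore restricts to a Hermitian operator $M_l(\nu)$ on $E_l$.

The operator $M_1(\nu)$ is the block $m_k(\nu)$ of [1]: in the real notation used there, $\operatorname{Re}(ve^{it})$ satisfies (2) exactly when $v\in W_k$. Write $\operatorname{ind}$ for the number of negative eigenvalues of a Hermitian operator. The *jump* at $\nu$ is

$$
\eta_k(\nu)=\operatorname{sgn}(\omega)\,\bigl(\operatorname{ind}M_1(\nu-)-\operatorname{ind}M_1(\nu+)\bigr).
$$

A nonzero jump requires $\omega\ne0$, which we assume from now on.

Let $\Lambda$ be the set of $\nu>0$ at which some $M_l(\nu)$, $l\ge1$, is singular. The eigenvalues of $L_\nu$ on $E_l$ are among the numbers $\psi(\pm l\nu\kappa_j)$, so $M_l(\nu)$ is invertible when $l\nu$ is large. Each $\det M_l$ is thus a nonzero polynomial, and $\Lambda\cap[\delta,\infty)$ is finite for every $\delta>0$.

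Let $\mathcal S\subset\Omega\times(0,\infty)$ consist of the nonconstant solutions $(x,\nu)$ of (1), together with the points $(e^{i\theta}a,\nu)$ with $\nu\in\Lambda$. A *branch* is a connected component of $\mathcal S$. A set of pairs $(x,\nu)$ is *admissible* if the norm $\|x\|_\infty$ and the period $2\pi/\nu$ are bounded on it and its loops stay uniformly away from collisions.

**Theorem 1.** *If $\eta_k(\nu_0)\ne0$, the branch through $(a,\nu_0)$ contains nonconstant solutions, with the symmetry (2), converging to $(a,\nu_0)$. Every admissible branch $\mathcal C$ satisfies*

$$
\sum_{(a,\nu)\in\mathcal C}\eta_k(\nu)=0. \tag{3}
$$

*Thus the bifurcating branch goes to infinity in norm or period, or approaches a collision, or returns to the polygon with jumps that sum to zero.*

### Previous proofs

Theorem 1 is the bifurcation theorem of García-Azpeitia and Ize [1, §5]. They also assume that $\mu$ avoids certain values $\mu_1,\dots,\mu_{n-1}$ at which the polygon is degenerate. Their proof uses a global Lyapunov–Schmidt reduction, the decomposition in [2], and the orthogonal degree of Ize and Vignoli [3], including its formula for the index of an orbit. The later treatment of the sphere [4] uses the same method.

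Related results on orbits of equilibria use the degree for equivariant gradient maps [5, 6]. Ghanem [7] simplifies the computation of the twisted equivariant degree, but takes that theory as given.

When time shift is the only symmetry, global bifurcation goes back to Alexander and Yorke [8]. It was refined using the Fuller index [9], obstruction theory with Bott periodicity [10], and Dancer's degree, which rests on a theorem about generic homotopies [11].

### What is new

The contribution is the proof. No equivariant degree or index is constructed or quoted. Two devices replace that theory.

1. **One extra complex equation handles time shifts.** We append an equation $h(x)=\varepsilon$, with $h$ an explicit polynomial. The Brouwer degree of the enlarged system vanishes for large $\varepsilon$. For small $\varepsilon$, counting roots shows that it is a weighted sum of the jumps (§2).
2. **A global angle removes rotations.** Because there are no collisions, the mean argument of $x_1-x_2$ is defined along the whole branch. Adding its square to the action turns the circle of polygons into one critical point, nondegenerate among constant loops (§3).

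The argument treats vortices, filaments, $n=2$ and $\mu=0$ together, and it does not need $\mu\ne\mu_j$. It also shows that the alternative "goes to another equilibrium" in [1] cannot occur for branches with the symmetry (2).

Several ingredients are borrowed. Lemma 2 is a classical Borsuk-type fact (compare [12]), which we reprove. The statement of Proposition 3 is known in substance [10, 11], although I know of no earlier proof by this count. The auxiliary parameter $\beta$ is the usual device for conservative systems [8], and the isolation of a compact branch follows Rabinowitz [13].

Besides calculus and the compact embedding $H^1(S^1)\subset C(S^1)$, we use three textbook facts.

- **Brouwer degree.** It is additive and homotopy invariant, and at a regular value it is the sum of the signs of the Jacobians.
- **Parametric Sard theorem** [14, Ch. 2]. If $0$ is a regular value of a smooth map $(y,c)\mapsto G_c(y)$, then it is a regular value of $G_c$ for almost every $c$.
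- **Separation lemma** (Šura-Bura, Whyburn). In a locally compact metric space, a compact connected component has arbitrarily small neighbourhoods that are both compact and open.

## 2. A finite-dimensional count

An orthogonal representation of $S^1$ has real coordinates, which are fixed, and complex coordinates $z_j$, which are multiplied by $e^{il_j\varphi}$. We call $l_j\ge1$ the *weight* of $z_j$. A *fixed point* is a point where all the $z_j$ vanish.

**Lemma 2.** *Let $Y,Y'$ be orthogonal representations of $S^1$ of the same finite dimension. Let $W\subset Y$ be bounded, open and invariant, with no fixed point in $\overline W$. If $G:\overline W\to Y'$ is smooth, equivariant and nonzero on $\partial W$, then $\deg(G,W,0)=0$.*

*Proof.* Let $p$ be a prime larger than all the weights $l_j$ of $Y$. Then $\mathbb Z_p\subset S^1$ acts freely on $\overline W$.

Add a constant to each real component of $G$. To each complex component, of weight $l$ say, add a polynomial $\sum_jc_jz_j^{b_j}$, where $b_j\ge1$ and $b_jl_j\equiv l\pmod p$. Use independent coefficients for the different components, and call the result $G_c$.

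The map $G_c$ is $\mathbb Z_p$-equivariant. Its derivative with respect to the coefficients is onto, because some $z_j$ is nonzero at each point of $W$. By Sard's theorem, we can choose $c$ so that $0$ is a regular value of $G_c$, and so small that the degree is unchanged.

The zeros of $G_c$ form orbits of size $p$. The group acts with determinant $1$ on both spaces, so the Jacobian is constant on each orbit. Hence every large prime divides the degree. ∎

Now let $E=E_0\oplus\dots\oplus E_N$ be any finite-dimensional orthogonal representation, where $E_0$ is fixed and $E_l$ has weight $l$. Let $U\subset E\times\mathbb R$ be bounded, open and invariant. Let $\Phi(x,\nu)$ be a smooth invariant function on an invariant neighbourhood of $\overline U$. Put $f=\nabla_x\Phi$ and $M(\nu)=D_xf(0,\nu)=\bigoplus_lM_l(\nu)$.

**Proposition 3.** *Assume the following.*

- **(a)** *For $x\in E_0$, we have $f(x,\nu)=0$ exactly when $x=0$. The block $M_0$ is invertible and independent of $\nu$.*
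- **(b)** *The set $\Sigma=\{\nu:(0,\nu)\in\overline U,\ M(\nu)\text{ is singular}\}$ is finite, and $\{0\}\times\Sigma\subset U$.*
- **(c)** *The map $f$ has no zero on $\partial U$ with $x\ne0$.*

*Then, for every $l\ge1$,*

$$
J_l:=\sum_{\nu\in\Sigma}\bigl(\operatorname{ind}M_l(\nu-)-\operatorname{ind}M_l(\nu+)\bigr)=0.
$$

*Proof.* It suffices to prove that the hypotheses imply

$$
\sum_{l=1}^N\frac{J_l}l=0. \tag{4}
$$

Indeed, suppose that $q$ is the largest index with $J_q\ne0$. The map $f$ preserves $E_0\oplus E_q\oplus E_{2q}\oplus\cdots$, the subspace fixed by $\mathbb Z_q$, and its restriction satisfies (a)–(c). For that restriction, (4) reads $J_q/q=0$, a contradiction.

Write $x=(y,z)$, with $y\in E_0$ and orthonormal complex coordinates $z_j$ of weights $l_j$. Let $\dot x=(0,(il_jz_j)_j)$ be the generator of the action. It vanishes only on $E_0$, and invariance of $\Phi$ gives $\langle f,\dot x\rangle=0$.

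**Step 1: make the map diagonal near its bifurcation points.** Choose $\rho>0$ so small that the boxes

$$
\{|x|\le2\rho,\ |\nu-\nu_0|\le2\rho\},\qquad \nu_0\in\Sigma,
$$

are disjoint and lie in $U$. On each interval $|\nu-\nu_0|<\rho$, change the Hermitian blocks $M_l$, $l\ge1$, to obtain a smooth path $\tilde M$ that is singular there only at finitely many *crossings* $\nu_*$. Near each crossing we require

$$
\tilde M(\nu)=M_0\oplus\operatorname{diag}\bigl(\pm1,\dots,\pm1,\ \tau(\nu-\nu_*),\ \pm1,\dots,\pm1\bigr),\qquad\tau=\pm1. \tag{5}
$$

Such a path exists. Since the unitary group is connected, an invertible Hermitian matrix can be deformed, through invertible Hermitian matrices, to a diagonal matrix with entries $\pm1$. Do this for each block at both ends of the interval. Then join the two diagonal matrices by changing one sign at a time.

The Morse indices at the ends of the intervals are unchanged. Hence the sum of $\tau$ over the crossings whose vanishing entry has weight $l$ equals $J_l$.

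Let $\chi$ be a smooth invariant cutoff with values in $[0,1]$, supported in the boxes and equal to $1$ on the boxes of half the size. Put

$$
g=(1-\chi)f+\chi\,\tilde M(\nu)x.
$$

Then $g$ is equivariant, $\langle g,\dot x\rangle=0$, $g=f$ on $\partial U$, and $D_xg(0,\nu)=\tilde M(\nu)$. For $x\in E_0$, in the boxes we have

$$
|g-M_0x|\le|f-M_0x|\le C|x|^2,
$$

with $C$ independent of $\rho$. So, for small $\rho$, the zeros of $g$ with $x\in E_0$ are still exactly those with $x=0$.

**Step 2: add one real unknown and one complex equation.** On the closure of $D=U\times(-1,1)$, define

$$
G(x,\nu,\beta)=\bigl(g(x,\nu)+\beta\dot x,\ h(x)\bigr)\in E\times\mathbb C,\qquad
h(x)=\sum_jz_j^{N!/l_j}.
$$

This is a map between spaces of equal dimension. It is equivariant if the last factor $\mathbb C$ has weight $N!$. Let $Z$ be the closure of

$$
\{(x,\nu,0)\in\overline D:\ g(x,\nu)=0,\ x\ne0\}.
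$$

By Step 1 and the implicit function theorem, the only fixed points in $Z$ are the crossing points $(0,\nu_*,0)$. Together with (c), this shows that $Z$ is a compact subset of $D$. Near a crossing point $g=\tilde M(\nu)x$, so there $Z$ is a disc in the $z_j$-axis, where $j$ is the position of the vanishing entry in (5).

If $x\notin E_0$ and $g+\beta\dot x=0$, taking the inner product with $\dot x$ gives $\beta=0$, so the point lies in $Z$. Thus, for $\varepsilon>0$, the solutions of $G=(0,\varepsilon)$ are exactly the points of $Z$ where $h=\varepsilon$. There are none on $\partial D$, and none at all when $\varepsilon$ is large. Therefore

$$
\deg(G,D,(0,\varepsilon))=0\qquad\text{for all }\varepsilon>0. \tag{6}
$$

**Step 3: count the solutions for small $\varepsilon$.** On the disc at a crossing point, $h=z_j^{N!/l_j}$. The crossing points are therefore isolated in $Z\cap\{h=0\}$. The rest of $Z\cap\{h=0\}$ is a compact invariant set $K$ without fixed points.

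Choose an invariant open neighbourhood $W$ of $K$ whose closure lies in $D$ and has no fixed point. The zeros of $G$ in $\overline W$ are exactly the points of $K$. By Lemma 2, for small $\varepsilon$,

$$
\deg(G,W,(0,\varepsilon))=\deg(G,W,0)=0.
$$

By compactness, for small $\varepsilon$ the solutions outside $W$ lie in the discs at the crossing points. Each disc contains $N!/l_j$ of them, namely the roots of $z_j^{N!/l_j}=\varepsilon$. Write $z'$ for the other complex coordinates. At each root, the components of $dG$ are

$$
M_0\,dy,\qquad \pm dz',\qquad z_j(\tau\,d\nu+il_j\,d\beta),\qquad
\frac{N!}{l_j}z_j^{N!/l_j-1}dz_j+(\text{terms in }dz').
$$

Multiplication by a nonzero complex number preserves orientation, and so does the interchange of two planes. The Jacobian therefore has sign $\tau\operatorname{sgn}\det M_0$. Adding up,

$$
\deg(G,D,(0,\varepsilon))=\operatorname{sgn}(\det M_0)\,N!\sum_l\frac{J_l}l.
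$$

With (6), this proves (4). ∎

## 3. Proof of Theorem 1

### Removing the rotations

Let $\mathcal O$ be the set of $x\in\Omega$ for which the nonvanishing function

$$
\frac{x_1(t)-x_2(t)}{a_1-a_2}
$$

has a continuous periodic argument with mean in $(-\pi,\pi)$. Call that mean $\Theta(x)$.

The set $\mathcal O$ is open. The function $\Theta$ is smooth and invariant under time shifts, and $\Theta(e^{i\theta}x)=\Theta(x)+\theta$ for small $\theta$. The set $\{\Theta=0\}$ is closed in $\Omega$, because the winding number is locally constant and the mean argument is continuous modulo $2\pi$.

Let $P_N$ be the Fourier projection onto $E^N=E_0\oplus\dots\oplus E_N$. For $x\in\mathcal O\cap E^N$, put

$$
\Phi(x,\nu)=\frac12\langle L_\nu x,x\rangle+\frac1{2\pi}\int_0^{2\pi}V(x)\,dt+\frac12\Theta(x)^2.
$$

This function is invariant under time shifts. Its first two terms are also invariant under rotations, so its derivative in the direction $ix$ is $\Theta(x)$. Hence its critical points in $x$ are exactly the solutions in $E^N$ of

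$$
L_\nu x+P_N\nabla V(x)=0,\qquad\Theta(x)=0. \tag{7}
$$

We also allow $N=\infty$ in (7), meaning that $x\in\mathcal O$ solves (1) and $\Theta(x)=0$.

Since $\sum_{j<j'}\kappa_j\kappa_{j'}=n\omega$, on $E_0$ we have

$$
V(re^{i\theta}a)=n\omega\Bigl(\frac{r^2}2-\log r\Bigr)+\text{const},\qquad
\Phi=V+\frac{\theta^2}2\quad(|\theta|<\pi). \tag{8}
$$

The gradients preserve $E_0$, so (8) has two consequences. The constant solutions of (1) in $X$ are exactly the polygons $e^{i\theta}a$. And $a$ is the only critical point of $\Phi$ in $E_0$, where it is nondegenerate.

The functional $d\Theta(a)$ is invariant under time shifts, so it depends only on the constant part of a loop. As $\Theta(a)=0$, the Hessian of $\Phi$ at $a$ restricts to $M_l(\nu)$ on $E_l$ for $1\le l\le N$.

### Compactness

Put $\mathcal S_0=\{(x,\nu)\in\mathcal S:x\in\mathcal O,\ \Theta(x)=0\}$.

**Lemma 4.** *Let $(x^{(m)},\nu_m)$ be an admissible sequence of solutions of (7), with $x^{(m)}\ne a$ and $N=N_m\to\infty$, where $N_m=\infty$ is allowed. Then a subsequence converges to a point of $\mathcal S_0$.*

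*Proof.* The loops take values in a fixed compact collision-free set. On that set, $|V''(x)|\le C$ and $|\nabla V(x)|\le C|x-a|$.

By (8) the loops are nonconstant, so $\dot x^{(m)}$ is nonzero and has mean zero. Differentiating (7) in $t$ and taking $L^2$ norms gives

$$
\min_{j,\ l\ne0}|\psi(l\nu_m\kappa_j)|\le C.
$$

Hence $\nu_m$ is bounded. By admissibility, we may assume $\nu_m\to\nu>0$.

Now $|\psi(l\nu_m\kappa_j)|\ge c|l|$ for large $|l|$, uniformly in $m$. By Parseval's identity,

$$
\|v\|_{H^1}\le C\bigl(\|L_{\nu_m}v\|_{L^2}+\|v\|_{L^2}\bigr).
$$

Write $x^{(m)}=a+r_mv^{(m)}$, with $r_m>0$ and $\|v^{(m)}\|_\infty=1$. By (7), $L_{\nu_m}v^{(m)}$ is bounded in $L^2$, so $v^{(m)}$ is bounded in $H^1$. Along a subsequence, $r_m\to r$ and $v^{(m)}\to v\ne0$ uniformly. Passing to the limit in each Fourier coefficient shows that $x=a+rv$ solves (1). Also $\Theta(x)=0$.

If $r>0$, then $x\ne a$, so $x$ is nonconstant and $(x,\nu)\in\mathcal S_0$.

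If $r=0$, divide (7) by $r_m$ before passing to the limit. This gives

$$
(L_\nu+V''(a))v=0,\qquad d\Theta(a)v=0.
$$

By the nondegeneracy in (8), the constant part of $v$ vanishes. Thus some $M_l(\nu)$ with $l\ge1$ is singular, and $(a,\nu)\in\mathcal S_0$. ∎

### The sum formula

Lemma 4 with $N_m=\infty$, together with the finiteness of $\Lambda\cap[\delta,\infty)$, shows that closed admissible subsets of $\mathcal S_0$ are compact. In particular, $\mathcal S_0$ is locally compact.

Let $\mathcal C$ be an admissible branch. Then $\mathcal C\cap\mathcal S_0$ is compact and is a union of components of $\mathcal S_0$. The points $(a,\nu)\in\mathcal S_0\setminus\mathcal C$ form a closed set. By the separation lemma and a finite covering, there is a compact, relatively open set $\mathcal K\subset\mathcal S_0$ that contains $\mathcal C\cap\mathcal S_0$ and none of those points. The set $\mathcal K$ is invariant under time shifts, because their orbits are connected.

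Let $U$ be the open $\delta$-neighbourhood of $\mathcal K$ in $X\times\mathbb R$. For small $\delta$, its closure is an admissible subset of $\mathcal O\times(0,\infty)$, and

$$
\overline U\cap\mathcal S_0=\mathcal K\subset U. \tag{9}
$$

Apply Proposition 3 to $\Phi$ on $U\cap(E^N\times\mathbb R)$, with the origin moved to $a$. Its hypotheses hold for large $N$:

- Hypothesis (a) follows from (8).
- Hypothesis (b) follows from (9), since a singular Hessian at $(a,\nu)$ implies $\nu\in\Lambda$.
- If (c) failed for infinitely many $N$, Lemma 4 would give a point of $\mathcal S_0\cap\partial U$, contrary to (9).

The sets $\mathcal K$ and $\mathcal C$ contain the same points $(a,\nu)$. The conclusion $J_1=0$ is therefore (3).

### Existence of the branch

Suppose that $\eta_k(\nu_0)\ne0$. Then $\nu_0\in\Lambda$, and the branch $\mathcal C$ through $(a,\nu_0)$ is invariant under rotations.

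If its nonconstant solutions did not accumulate at $(a,\nu_0)$, the circle $\{(e^{i\theta}a,\nu_0)\}$ would be open and closed in $\mathcal C$, since $\Lambda$ is discrete. This circle would then be all of $\mathcal C$, and (3) would give $\eta_k(\nu_0)=0$. This contradiction completes the proof of Theorem 1. ∎

**Remark.** The proof of (3) used only that $\mathcal C\cap\mathcal S_0$ is a closed admissible union of components of $\mathcal S_0$. So (3) also holds, for each $k$, if branches are instead taken in the closure of the set of *all* nonconstant collision-free solutions, symmetric or not.

## 4. The bifurcation frequencies

This section is not needed for Theorem 1. It recovers the explicit frequencies of [1, §6] by one direct computation. Put

$$
s_k=\frac{k(n-k)}2,\qquad A_\pm=\omega+\psi(\pm\nu),\qquad B_\pm=\omega\mu+\psi(\pm\mu\nu).
$$

The elements of $E_1$ are

$$
v_j=p\,a_j^{1+k}e^{it}+\bar q\,a_j^{1-k}e^{-it}\quad(j\ge1),\qquad
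v_0=\sqrt n\,(be^{it}+\bar ce^{-it}),
$$

where $b=0$ unless $k\equiv-1$, and $c=0$ unless $k\equiv1\pmod n$. The Hessian of $V$ is

$$
V''(a)[v,v]=\omega\sum_j\kappa_j|v_j|^2+\sum_{j<j'}\kappa_j\kappa_{j'}\operatorname{Re}\Bigl[\Bigl(\frac{v_j-v_{j'}}{a_j-a_{j'}}\Bigr)^2\Bigr].
$$

For two vertices with $w=a_{j'}/a_j$, the squared quotient has time average

$$
2p\bar q\,\frac{(w^{1+k}-1)(w^{1-k}-1)}{(w-1)^2}
=2p\bar q\,\bigl(1-|1+w+\dots+w^{k-1}|^2\bigr).
$$

By orthogonality of characters, the sum of the last bracket over the $n$th roots of unity $w\ne1$ is $n-1-(nk-k^2)=2(s_1-s_k)$. For a vertex and the centre, the time average is $2(p-\sqrt n\,b)(\bar q-\sqrt n\,\bar c)$. Hence

$$
\begin{aligned}
\tfrac1n\langle M_1(\nu)v,v\rangle={}&A_+|p|^2+A_-|q|^2+B_+|b|^2+B_-|c|^2\\
&+2(s_1-s_k)\operatorname{Re}(p\bar q)+2\mu\operatorname{Re}\bigl[(p-\sqrt n\,b)(\bar q-\sqrt n\,\bar c)\bigr].
\end{aligned}
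$$

The determinant $\Delta_k(\nu)=\det M_1(\nu)$ satisfies $\Delta_{n-1}(\nu)=\Delta_1(-\nu)$, and is given by the following table.

| Case | $\Delta_k$ | Value for vortices |
|---|---|---|
| $k\not\equiv\pm1$, or $\mu=0$ | $A_+A_--(\omega-s_k)^2$ | $s_k(2\omega-s_k)-\nu^2$ |
| $k=1$, $n\ge3$, $\mu\ne0$ | $(A_+A_--\mu^2)B_--n\mu^2A_-$ | $\mu(\omega-\nu)(s_1^2-\mu-\nu^2)$ |
| $k=1$, $n=2$, $\mu\ne0$ | $A_+A_-B_+B_--\mu^2(B_++2A_+)(B_-+2A_-)$ | $\mu^2(\nu^2-\omega^2)(\nu^2+3\mu+\frac{15}4)$ |

For filaments, the first row equals

$$
\nu^4-2(2\gamma^2-\omega)\nu^2+s_k(2\omega-s_k),
$$

and the second row with $\mu=1$ equals

$$
(\nu^2-2\gamma\nu+\omega)\bigl((\nu^2+\omega)^2-4\gamma^2\nu^2-2\omega\bigr).
$$

These agree with [1, §6].

**Corollary 5.** *Let $\omega\ne0$.*

1. *Every positive root at which $\Delta_k$ changes sign is a point of global bifurcation with symmetry $\tilde{\mathbb Z}_n(k)$.*
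2. *For filaments, such a root exists for every $\gamma$ if $\Delta_k(0)<0$. For $k\in\{1,n-1\}$, this holds when $n\ge3$ and $\mu\in(-s_1,0)\cup(s_1^2,\infty)$, and when $n=2$ and $0\ne\mu>-5/4$.*
3. *If all nonzero jumps $\eta_k$ have the same sign, the branch from each of them goes to infinity in norm or period, or approaches a collision.*

*Proof.* A sign change of $\Delta_k$ makes the jump odd, so Theorem 1 gives the first statement. For filaments, $\Delta_k(\nu)>0$ for large $\nu$, and $\Delta_k(0)$ is the same as for vortices. This gives the second. The third follows from (3). ∎

For example, for vortices with $2\le k\le n-2$ and $2\omega>s_k$, the branch from $\nu=\sqrt{s_k(2\omega-s_k)}$ is never admissible. The conclusion in [1] is that it is non-admissible or reaches another equilibrium.

For vortices, the only positive multiple root of $\Delta_k$ occurs at $\mu=-n$, $k=n-1$, $\nu=-\omega$. In that case the translations $x_j=a_j+be^{it}$, $b\in\mathbb C$, give an explicit unbounded family of solutions.
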